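\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathrm M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[The lacunary maximal Hilbert transform]{On the maximal Hilbert transform along lacunary directions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
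Di Plinio and Parissis proved that the maximal Hilbert transform along $N$ directions from a finite order lacunary set in $\R^3$ has $L^p$ norm $O(\sqrt{\log N})$ for $1<p<\infty$. We give a short proof, valid in every dimension.

The factor $\sqrt{\log N}$ is obtained by differentiating the square of an $\ell^r$ norm along the heat flow, and the geometry is reduced to comparing the Hilbert transform with an explicit paraproduct. Apart from interpolation, the only results quoted are the weighted $L^2$ bounds for the maximal function and for Calder\'on--Zygmund operators on the real line.
\end{abstract}
\maketitle

\section{Introduction}

To each unit vector $\omega\in\R^n$, $n\ge2$, there correspond the operators
\[
H_\omega f(x)=\mathrm{p.v.}\int_\R f(x+t\omega)\frac{\dd t}{t},\qquad
\M_\omega f(x)=\sup_{r>0}\frac1{2r}\int_{-r}^r|f(x+t\omega)|\dd t .
\]
For a set of directions $\Omega\subset S^{n-1}$ we put
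\[
H_\Omega f=\sup_{\omega\in\Omega}|H_\omega f|,\qquad \M_\Omega f=\sup_{\omega\in\Omega}\M_\omega f.
\]
This article contains a new proof of the following estimate.

\begin{theorem}\label{th:main}
Let $\Omega\subset S^{n-1}$ be a finite order lacunary set. For $1<p<\infty$ and $N\ge2$,
\[
\sup_{\substack{O\subset\Omega\\ \#O\le N}}\|H_O\|_{L^p(\R^n)\to L^p(\R^n)}\le C\sqrt{\log N},
\]
where $C$ depends only on $n$, $p$ and the order of $\Omega$.
\end{theorem}

The case $n=3$ is the main theorem of Di Plinio and Parissis \cite{DPP3}. Lacunarity has the same meaning as in that paper, including its standing conventions that the lacunarity constant is fixed and that $\Omega$ contains the axes of its dissections; see Section~\ref{sec:def}. The growth in $N$ cannot be improved, by the lower bounds of Karagulyan \cite{Kar} and of \L aba, Marinelli and Pramanik \cite{LMP}.

\subsection{Earlier work on lacunary directional operators}
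Nagel, Stein and Wainger \cite{NSW} found the Fourier analytic method which bounds $\M_\Omega$ on every $L^p$, $p>1$, for lacunary sequences of directions. Sj\"ogren and Sj\"olin \cite{SS} treated planar sets of finite order, and Carbery \cite{Car} treated product sets in $\R^n$. The general notion of lacunarity is due to Parcet and Rogers \cite{PR}. They proved that it makes $\M_\Omega$ bounded, deduced the bound $O(\log N)$ for $H_O$, and asked for the sharp rate.

In the plane the sharp rate was found in \cite{DDP} for first order sets and in \cite{DPP2} for all orders. After \cite{DPP3} settled $n=3$, Accomazzo, Di Plinio and Parissis \cite{ADP} proved Theorem~\ref{th:main} in all dimensions, and for all H\"ormander--Mikhlin symbols; we consider only the Hilbert transform. Their proof is the closest to the one given here. A recent account of the subject is \cite{DPPs}.

\subsection{Techniques of proof}
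We keep three ideas from these papers. The induction on the order, by inclusion--exclusion over two-dimensional wedges, comes from \cite{PR}. Working in $L^2$ with directional weights and then extrapolating comes from \cite{DPP2,DPP3}. The observation that one-parameter Littlewood--Paley theory suffices away from the singular hyperplane, in any dimension, comes from \cite{ADP}. The proof becomes shorter at three points.

First, following \cite{GHS,Dem}, both \cite{DPP3} and \cite{ADP} obtain $\sqrt{\log N}$ from the Chang--Wilson--Wolff inequality \cite{CWW}. This requires a weighted good-$\lambda$ inequality, a comparison of martingale differences with Fourier projections, and reverse H\"older estimates. We use instead one application of the chain rule, in unweighted $L^2$ (Lemma~\ref{lem:heat}), and let Calder\'on--Zygmund theory supply the weight. The link between uniform convexity and vector-valued square functions behind this step is known from \cite{Xu,MTX,HN}, and the computation is modelled on Stein's formula for $\Delta u^p$ \cite[Chapter IV]{Stein}.

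Second, we compare $H_\omega$ with a paraproduct that selects the largest term of $\omega\cdot\xi=\sum\omega_j\xi_j$, and we take the wedges to be unions of dyadic boxes. The derivative estimates for angular multipliers and the weighted Marcinkiewicz multiplier theorem are then unnecessary. So are the case analysis by octants in \cite{DPP3} and the maximal inequality for cone multipliers in \cite{ADP}.

Third, a single almost orthogonality principle in weighted $L^2$ handles $H_O$ and $\M_\Omega$ together. A bootstrap in the spirit of \cite{NSW} then gives all exponents. Thus neither the Parcet--Rogers theorem nor its weighted $L^p$ extension in \cite{DPP3} has to be assumed.

\subsection{Plan of the article}
Section~\ref{sec:def} fixes the definitions and Section~\ref{sec:model} introduces the model operators. Section~\ref{sec:weights} contains the weighted inequalities and the extrapolation lemma. The almost orthogonality principle and Theorem~\ref{th:main} are proved in Section~\ref{sec:ao}.

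\section{Lacunary sets of directions and notation}\label{sec:def}

Fix $0<\lambda<1$. Given $V\subset S^{n-1}$, choose an orthonormal basis $\mathcal B=\{e_1,\dots,e_d\}$ of its span, and write
\[
\omega_j=\omega\cdot e_j,\qquad \xi_j=\xi\cdot e_j,\qquad \Sigma=\{(i,j):1\le i<j\le d\}.
\]
For each $\sigma=(i,j)\in\Sigma$ choose positive numbers $\theta_{\sigma,\ell}$, $\ell\in\Z$, with $\theta_{\sigma,\ell+1}\le\lambda\theta_{\sigma,\ell}$. These choices form a \emph{dissection} of $V$, whose \emph{sectors} are
\[
V_{\sigma,\ell}=\{\omega\in V:\theta_{\sigma,\ell+1}\le|\omega_j/\omega_i|<\theta_{\sigma,\ell}\},\qquad
V_{\sigma,\infty}=\{\omega\in V:\omega_i\omega_j=0\}.
\]

\begin{definition}[\cite{PR,DPP3}]
A set with at most one element is lacunary of order $0$. For $L\ge1$, a set is lacunary of order $L$ if it has a dissection whose sectors are lacunary of order at most $L-1$.
\end{definition}

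The basis may change from sector to sector. We call \emph{axes} of $V$ the basis vectors that occur at any stage of the recursion. The theorems of \cite{DPP3} are stated for sets that contain their axes \cite[Remark 2.3]{DPP3}, and we make the same assumption on the set $\Omega$ of Theorem~\ref{th:main}. It is needed only for $p<2$; see Remark~\ref{rem:axes}.

Lacunary sets are countable, by induction on the order. We shall also use the dyadic sectors
\[
S_{\sigma,\ell}=\{\omega\in S^{n-1}:2^\ell\le|\omega_j/\omega_i|<2^{\ell+1}\},\qquad \sigma=(i,j),\quad \ell\in\Z .
\]
An interval $[2^\ell,2^{\ell+1})$ contains $O_\lambda(1)$ of the numbers $\theta_{\sigma,\ell'}$. Hence
\begin{equation}\label{eq:cover}
V\cap S_{\sigma,\ell}\ \text{ is covered by $O_\lambda(1)$ sectors } V_{\sigma,\ell'}.
\end{equation}

We write $m(D)$ for the Fourier multiplier with symbol $m(\xi)$. Dropping a constant factor, we take $H_\omega=\sign(\omega\cdot D)$ from now on. Let $\Delta^j_k$ be the Fourier projection onto $\{2^k\le|\xi_j|<2^{k+1}\}$, and for $\bm k\in\Z^d$ let $\Delta_{\bm k}=\Delta^1_{k_1}\cdots\Delta^d_{k_d}$. The $\ell^r$ norm of $a\in\C^N$ is denoted by $|a|_r$.

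\section{Model operators}\label{sec:model}

Fix an orthonormal system $\mathcal B=\{e_1,\dots,e_d\}$ and a unit vector $\omega$ in its span. In identities between symbols we ignore the null set $\{\xi_1\cdots\xi_d=0\}$. Let $\Gamma_\omega$ be the set of $\xi\in\R^n$ such that
\begin{equation}\label{eq:Gamma}
\omega_i\omega_j\ne0,\qquad \frac1{2n}\le\frac{|\omega_i\xi_i|}{|\omega_j\xi_j|}\le2n
\end{equation}
for some $(i,j)\in\Sigma$. Choose $\phi\in C_c^\infty(\R)$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The model for $H_\omega$ is the paraproduct
\begin{equation}\label{eq:Lambda}
\Lambda_\omega=\sum_{j:\,\omega_j\neq0}\sign(\omega_j)\sum_{k\in\Z}\Phi_{\omega,j,k}\,\Delta_k^j\,H_{e_j},\qquad
\Phi_{\omega,j,k}=\prod_{i\ne j}\phi\Big(\frac{\omega_iD_i}{2^k\omega_j}\Big).
\end{equation}

For the maximal function we use the model of \cite{NSW,PR}. Let $\psi=\beta*\beta$, where $\beta\ge0$ is a nonzero, even, smooth function supported in $[-\frac18,\frac18]$. For $t\in2^\Z$ put
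\[
A_{\omega,t}=\psi(t\,\omega\cdot D),\qquad B_{\omega,t}=A_{\omega,t}\prod_{i=1}^d\phi(t\omega_iD_i).
\]
The inverse Fourier transform of $\psi$ is a nonnegative Schwartz function which is positive on $[-1,1]$. Therefore
\begin{equation}\label{eq:AM}
\sup_t|A_{\omega,t}f|\lesssim\M_\omega f\lesssim\sup_tA_{\omega,t}|f|.
\end{equation}

\begin{lemma}\label{lem:model}
Outside $\Gamma_\omega$, the symbols of $H_\omega$ and $\Lambda_\omega$ coincide, and so do those of $A_{\omega,t}$ and $B_{\omega,t}$.
\end{lemma}

\begin{proof}
Let $\xi\notin\Gamma_\omega$ and let $j$ maximize $|\omega_j\xi_j|$. Then $|\omega_i\xi_i|<|\omega_j\xi_j|/(2n)$ for all $i\neq j$, so that
\[
\sign(\omega\cdot\xi)=\sign(\omega_j\xi_j),\qquad|\omega_j\xi_j|\le2|\omega\cdot\xi|.
\]
If $2^k\le|\xi_j|<2^{k+1}$, all arguments of $\phi$ in $\Phi_{\omega,j,k}$ have modulus at most $1/n\le1/2$. Hence the $j$-th summand of \eqref{eq:Lambda} has symbol $\sign(\omega_j\xi_j)$ at $\xi$. In a summand with index $j'\ne j$, only a value of $k$ with $2^k\le|\xi_{j'}|$ can contribute. For this $k$ the factor $i=j$ vanishes, because its argument has modulus at least $|\omega_j\xi_j|/|\omega_{j'}\xi_{j'}|>1$. This proves the first claim.

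If $\psi(t\,\omega\cdot\xi)\ne0$, then $t|\omega_i\xi_i|\le2t|\omega\cdot\xi|\le1/2$ for all $i$. This proves the second.
\end{proof}

Set $\M_{\mathcal B}^{\circ}=\M_{e_1}\circ\dots\circ\M_{e_d}$. For $m\in C_c^\infty(\R^d)$ and $a\in\R^d$ we have
\[
m(a_1D_1,\dots,a_dD_d)f(x)=\int_{\R^d}f\Big(x-\sum_i a_iy_ie_i\Big)\mu(y)\dd y,
\]
where $\mu$ is a Schwartz function depending only on $m$. Since $|\mu(y)|\lesssim\prod_i(1+y_i^2)^{-1}$, the integral is $O(\M^\circ_{\mathcal B}f(x))$ almost everywhere, uniformly in $a$. Take first $m(\eta)=\prod_i\phi(\eta_i)$ with $a_j=0$, and then $m(\eta)=\psi(\eta_1+\dots+\eta_d)\prod_i\phi(\eta_i)$ with $a_i=t\omega_i$. We obtain
\begin{equation}\label{eq:dom}
|\Phi_{\omega,j,k}f|+|B_{\omega,t}f|\lesssim\M^\circ_{\mathcal B}f,
\end{equation}
uniformly in $\omega,j,k,t$.

\section{Weighted norm inequalities}\label{sec:weights}

\subsection{Directional $A_2$ weights}
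All weights $w$ below are bounded above and away from zero. No constant will depend on these two bounds; they only ensure that $L^2(w)=L^2$ as sets. We write $\|f\|_w=(\int|f|^2w)^{1/2}$, and $\|T\|_w$ for the corresponding operator norm.

A weight on $\R$ is in $A_2(Q)$ if $\langle w\rangle_I\langle w^{-1}\rangle_I\le Q$ for every interval $I$, the brackets denoting averages. A weight on $\R^n$ is in $A_2^\Omega(Q)$ if, for each $\omega\in\Omega$, its restriction to almost every line parallel to $\omega$ is in $A_2(Q)$. Both classes are invariant under $w\mapsto1/w$. Implicit constants in this section depend only on $n$ and $Q$.

We quote two classical theorems about $w\in A_2(Q)$ on the real line.
\begin{itemize}
\item[(A)] The Hardy--Littlewood maximal operator $\M$ satisfies $\|\M\|_w\le C_Q$ \cite{Muck}.
\item[(B)] Let $X,Y$ be Banach spaces and let $T:L^2(\R;X)\to L^2(\R;Y)$ be linear with norm at most $\kappa$. Suppose that, off the support of a compactly supported $f$, the function $Tf$ is given by convolution with a $C^1$ kernel $K:\R\setminus\{0\}\to\mathcal L(X,Y)$ such that
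\[
|x|\,\|K(x)\|+|x|^2\|K'(x)\|\le\kappa.
\]
Then $T:L^2(w;X)\to L^2(w;Y)$ has norm at most $C_Q\kappa$, with $C_Q$ independent of $X$ and $Y$ \cite{RRT}, \cite[Chapter 11]{HNVW}.
\end{itemize}
By Fubini's theorem it follows that, for $w\in A_2^\Omega(Q)$ and $\omega\in\Omega$,
\begin{equation}\label{eq:single}
\|\M_\omega\|_w+\|H_\omega\|_w\lesssim1.
\end{equation}

\subsection{A Littlewood--Paley inequality in $\ell^\infty_N$}
For $g:\R\to\C^N$ define
\[
Gg(x)=\Big(\int_0^\infty\big|\partial_x\e^{t\partial_x^2}g(x)\big|_1^2\dd t\Big)^{1/2}.
\]
The next lemma is the only source of the dependence on $N$.

\begin{lemma}\label{lem:heat}
If $w\in A_2(Q)$, then $\|Gg\|_w^2\lesssim\log(N+2)\,\big\||g|_1\big\|_w^2$.
\end{lemma}

\begin{proof}
Suppose first that $w=1$. By splitting $g$ into four parts, and by density, we may assume that its components are nonnegative, bounded and compactly supported. We discard those that vanish identically. Then $v=\e^{t\partial_x^2}g$ has smooth positive components. Let
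\[
r=1+\frac1{\log(N+2)}\in(1,2).
\]
Denote $x$-derivatives by primes. The chain rule and the heat equation give
\[
(\partial_x^2-\partial_t)|v|_r^2=2(2-r)|v|_r^{2-2r}\Big(\sum_j v_j^{r-1}v_j'\Big)^2+2(r-1)|v|_r^{2-r}\sum_jv_j^{r-2}(v_j')^2 .
\]
The first term on the right is nonnegative. By H\"older's inequality,
\[
\sum_jv_j^{2-r}\le N^{2(r-1)/r}|v|_r^{2-r}\le\e^2|v|_r^{2-r}.
\]
Hence, by Cauchy--Schwarz,
\[
|v'|_1^2\le\Big(\sum_jv_j^{2-r}\Big)\Big(\sum_jv_j^{r-2}(v_j')^2\Big)\le\frac{\e^2}{2(r-1)}(\partial_x^2-\partial_t)|v|_r^2 .
\]
Integrate over $\R\times(\eps,1/\eps)$. The $x$-derivative contributes nothing, as $v$ and $v'$ decay rapidly. Since $\int|v(x,\eps)|_r^2\dd x\le\int|g|_1^2$, letting $\eps\to0$ gives
\[
\int(Gg)^2\le\frac{\e^2}{2}\log(N+2)\int|g|_1^2 .
\]

For general $w$, apply (B) to $g\mapsto(\partial_x\e^{t\partial_x^2}g)_{t>0}$ with $X=\ell^1_N$ and $Y=L^2((0,\infty);X)$. If $h_t$ is the heat kernel, the kernel of this operator is $K(x)a=(h_t'(x)a)_{t>0}$. By scaling,
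\[
\|K(x)\|^2=\int_0^\infty h_t'(x)^2\dd t=\frac{c_1}{x^2},\qquad\|K'(x)\|^2=\int_0^\infty h_t''(x)^2\dd t=\frac{c_2}{x^4},
\]
with finite absolute constants $c_1,c_2$. So (B) applies with $\kappa\lesssim\sqrt{\log(N+2)}$.
\end{proof}

\begin{proposition}\label{prop:LP}
Let $w\in A_2(Q)$, and for $k\in\Z$ let $u_k\in L^2(\R;\C^N)$ have Fourier support in $\{2^k\le|\xi|\le2^{k+1}\}$. Then
\[
\Big\|\,\Big|\sum_ku_k\Big|_\infty\Big\|_w^2\lesssim\log(N+2)\sum_k\big\||u_k|_\infty\big\|_w^2 .
\]
\end{proposition}

\begin{proof}
If the right side is finite, the series converges in $L^2$ by orthogonality, so we may assume that it has finitely many terms. Choose $\chi\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ where $1\le|\eta|\le2$, and set $m_\tau(\eta)=\chi(\eta)\e^{\tau\eta^2}/(i\eta)$. For $t\in I_k=[4^{-k},4^{1-k})$ put
\[
u_{k,t}=2^{-k}m_{4^kt}(2^{-k}D)u_k .
\]
Then $u_k=\partial_x\e^{t\partial_x^2}u_{k,t}$. Also $|u_{k,t}|_\infty\lesssim2^{-k}\M(|u_k|_\infty)$, because the functions $m_\tau$, $1\le\tau\le4$, form a bounded subset of $C_c^\infty$.

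Let $g\in L^2(\R;\C^N)$. For every $t\in I_k$,
\[
\int u_k\cdot g=-\int u_{k,t}\cdot\partial_x\e^{t\partial_x^2}g .
\]
Average over $t\in I_k$ and apply Cauchy--Schwarz in $t$. Since $|I_k|=3\cdot4^{-k}$, this gives
\[
\Big|\int u_k\cdot g\Big|\lesssim\int\M(|u_k|_\infty)\Big(\int_{I_k}\big|\partial_x\e^{t\partial_x^2}g\big|_1^2\dd t\Big)^{1/2}\dd x .
\]
The intervals $I_k$ are disjoint, so
\[
\Big|\int\sum_ku_k\cdot g\Big|\lesssim\Big(\sum_k\big\|\M(|u_k|_\infty)\big\|_w^2\Big)^{1/2}\|Gg\|_{1/w}.
\]
Now use (A), Lemma~\ref{lem:heat} for the weight $1/w$, and duality.
\end{proof}

The case $N=1$ contains the weighted Littlewood--Paley theorem of Kurtz \cite{Kurtz} in $L^2$: for $w\in A_2^{\mathcal B}(Q)$ and $1\le j\le d$,
\begin{equation}\label{eq:LP}
\|f\|_w^2\sim\sum_{k\in\Z}\|\Delta^j_kf\|_w^2\sim\sum_{\bm k\in\Z^d}\|\Delta_{\bm k}f\|_w^2 .
\end{equation}
Indeed, the proposition, applied on lines parallel to $e_j$, gives $\|f\|_w^2\lesssim\sum_k\|\Delta_k^jf\|_w^2$. Each $\Delta^j_k$ is a combination of four modulated copies of $H_{e_j}$, so $\|\Delta^j_k\|_{1/w}\lesssim1$ by \eqref{eq:single}. Hence, for any finite sequence $(g_k)$,
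\[
\Big|\sum_k\langle\Delta_k^jf,g_k\rangle\Big|\le\|f\|_w\Big\|\sum_k\Delta^j_kg_k\Big\|_{1/w}\lesssim\|f\|_w\Big(\sum_k\|g_k\|_{1/w}^2\Big)^{1/2},
\]
which gives the reverse inequality. The second equivalence follows by iterating the first.

\begin{lemma}\label{lem:modelbound}
Let $w\in A_2^{\mathcal B}(Q)$. Let $V$ be a countable set of unit vectors in the span of $\mathcal B$, and let $O\subset V$ have at most $N$ elements, $N\ge2$. Then
\[
\Big\|\sup_{\omega\in V}\sup_t|B_{\omega,t}f|\Big\|_w\lesssim\|f\|_w,\qquad
\Big\|\max_{\omega\in O}|\Lambda_\omega f|\Big\|_w\lesssim\sqrt{\log N}\,\|f\|_w .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:single} we have $\|\M^\circ_{\mathcal B}\|_w\lesssim1$, so the first bound follows from \eqref{eq:dom}. For the second, fix $j$ in \eqref{eq:Lambda}. Let $u_k$ be the vector with entries $\Phi_{\omega,j,k}\Delta_k^jH_{e_j}f$, indexed by those $\omega\in O$ with $\omega_j\ne0$. Proposition~\ref{prop:LP} applies on almost every line parallel to $e_j$. Together with \eqref{eq:dom}, \eqref{eq:LP} and \eqref{eq:single}, it gives
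\[
\Big\|\,\Big|\sum_ku_k\Big|_\infty\Big\|_w^2\lesssim\log N\sum_k\big\|\M^\circ_{\mathcal B}(\Delta^j_kH_{e_j}f)\big\|_w^2\lesssim\log N\,\|f\|_w^2 .\qedhere
\]
\end{proof}

\subsection{Extrapolation}
We need only the following case of Rubio de Francia's argument \cite{RdF}; compare \cite{Duo} and \cite[\S4.2]{DPP3}.

\begin{lemma}\label{lem:extrap}
Let $\Omega$ be countable, $1<s<\infty$ and $A\ge1$, and suppose that $\|\M_\Omega\|_{L^s\to L^s}\le A$. Let $T$ be an operator, not necessarily linear, with $\|T\|_w\le\kappa$ for all $w\in A_2^\Omega(4A)$. If $|1-2/p|=1/s$, then $\|Tf\|_p\le\sqrt2\,\kappa\|f\|_p$ for all bounded $f$ of compact support.
\end{lemma}

\begin{proof}
Given a bounded $h\ge0$ in $L^s$, put $W=\sum_{k\ge0}(2A)^{-k}\M_\Omega^kh$. Then $W$ is bounded, and
\[
h\le W,\qquad\|W\|_s\le2\|h\|_s,\qquad\M_\Omega W\le2AW .
\]
Let $\eps>0$ and $\omega\in\Omega$. On almost every line parallel to $\omega$, every interval $I$ satisfies $\langle W+\eps\rangle_I\le4A(W+\eps)$ almost everywhere on $I$. Thus $(W+\eps)^{\pm1}\in A_2^\Omega(4A)$.

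If $p>2$, then $s=(p/2)'$. Using the weight $W+\eps$ and letting $\eps\to0$, we get
\[
\int|Tf|^2h\le\kappa^2\int|f|^2W\le2\kappa^2\|f\|_p^2\|h\|_s .
\]
The claim follows by taking the supremum over $h$.

If $p<2$, then $s=p/(2-p)$, and we choose $h=|f|^{2-p}$. Using the weight $(W+\eps)^{-1}$ and monotone convergence, we get $\int|Tf|^2W^{-1}\le\kappa^2\|f\|_p^p$. By H\"older's inequality,
\[
\int|Tf|^p\le\Big(\int|Tf|^2W^{-1}\Big)^{p/2}\Big(\int W^s\Big)^{1-p/2}\le2^{p/2}\kappa^p\|f\|_p^p.\qedhere
\]
\end{proof}

\section{An almost orthogonality principle and the proof of Theorem~\ref{th:main}}\label{sec:ao}

Given Fourier multipliers $T_{\omega,t}$, with $t$ in a countable set, we write
\[
T_Vf=\sup_{\omega\in V}\sup_t|T_{\omega,t}f|.
\]

\begin{theorem}\label{th:ao}
Let $V$ be a countable set of unit vectors in the span of an orthonormal system $\mathcal B$, and let $w\in A_2^{\mathcal B}(Q)$. For $\omega\in V$, let $T_{\omega,t}$ and $R_{\omega,t}$ be multipliers with bounded symbols that coincide outside $\Gamma_\omega$. Then
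\[
\|T_V\|_w\lesssim_{n,Q}\|R_V\|_w+\sup_{\sigma\in\Sigma}\sup_{\ell\in\Z}\|T_{V\cap S_{\sigma,\ell}}\|_w .
\]
\end{theorem}

Iterating this principle gives the weighted form of the main result.

\begin{corollary}\label{cor:weighted}
Let $\Omega$ be as in Theorem~\ref{th:main}, of order $L$, and let $w\in A_2^\Omega(Q)$. If $O\subset\Omega$ and $\#O\le N$ with $N\ge2$, then
\[
\|\M_\Omega\|_w\lesssim1,\qquad\|H_O\|_w\lesssim\sqrt{\log N},
\]
with constants depending only on $n$, $\lambda$, $L$ and $Q$.
\end{corollary}

\subsection{Proof of Theorem~\ref{th:ao}}
Let $b=2+\log_2(2n)$. For $\sigma=(i,j)\in\Sigma$ and $\ell\in\Z$ define the wedge projections
\[
K_{\sigma,\ell}=\sum_{\bm k:\ |k_i-k_j-\ell|\le b}\Delta_{\bm k},\qquad K_{\sigma,\infty}=0 .
\]
For $\varnothing\ne U\subseteq\Sigma$ and $\bm\ell=(\ell_\sigma)_{\sigma\in U}$, put $K_{U,\bm\ell}=\prod_{\sigma\in U}K_{\sigma,\ell_\sigma}$. This operator is the sum of a subfamily of the $\Delta_{\bm k}$, and a given $\bm k$ occurs for at most $(2b+1)^{\#U}$ indices $\bm\ell\in\Z^U$. Two applications of \eqref{eq:LP} therefore give
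\begin{equation}\label{eq:wedge}
\sum_{\bm\ell\in\Z^U}\|K_{U,\bm\ell}f\|_w^2\lesssim\|f\|_w^2 .
\end{equation}

For $\omega\in V$ and $\sigma=(i,j)$, let $\ell_\sigma(\omega)$ be the integer $\ell$ with $\omega\in S_{\sigma,\ell}$, or $\infty$ if $\omega_i\omega_j=0$. Suppose that $\xi$ satisfies \eqref{eq:Gamma} for this pair and lies in the frequency support of $\Delta_{\bm k}$. Then $\log_2|\xi_i/\xi_j|$ is within $1+\log_2(2n)$ of $\ell_\sigma(\omega)$, and within $1$ of $k_i-k_j$. So the symbol of $K_{\sigma,\ell_\sigma(\omega)}$ equals $1$ at $\xi$.

The symbol of $E_{\omega,t}=T_{\omega,t}-R_{\omega,t}$ vanishes outside $\Gamma_\omega$. Consequently
\[
E_{\omega,t}\prod_{\sigma\in\Sigma}\big(\mathrm{Id}-K_{\sigma,\ell_\sigma(\omega)}\big)=0,
\]
and expanding the product gives
\[
E_{\omega,t}=\sum_{\varnothing\ne U\subseteq\Sigma}(-1)^{\#U+1}E_{\omega,t}K_{U,\bm\ell(\omega)} .
\]
Fix $U$ and one element $\sigma\in U$. The corresponding term vanishes unless $\bm\ell(\omega)\in\Z^U$, and in that case $\omega\in S_{\sigma,\ell_\sigma(\omega)}$. Therefore
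\begin{equation}\label{eq:supsum}
\sup_{\omega\in V}\sup_t\big|E_{\omega,t}K_{U,\bm\ell(\omega)}f\big|^2\le\sum_{\bm\ell\in\Z^U}\big(E_{V\cap S_{\sigma,\ell_\sigma}}K_{U,\bm\ell}f\big)^2 .
\end{equation}
Integrate against $w$, apply \eqref{eq:wedge}, and sum over $U$. The result is
\[
\|E_V\|_w\lesssim\sup_{\sigma,\ell}\|E_{V\cap S_{\sigma,\ell}}\|_w\le\|R_V\|_w+\sup_{\sigma,\ell}\|T_{V\cap S_{\sigma,\ell}}\|_w .
\]
Since $T_Vf\le R_Vf+E_Vf$, the theorem follows.\qed

\subsection{Proof of Corollary~\ref{cor:weighted}}
We prove the two bounds for $\M_V$ and for $H_O$, $O\subset V$, whenever $V\subset\Omega$ is a lacunary set whose axes lie in $\Omega$. The proof is by induction on the order of $V$. Order $0$ is \eqref{eq:single}.

For positive order, let $\mathcal B\subset\Omega$ be the basis of the dissection of $V$, so that $w\in A_2^{\mathcal B}(Q)$. By Lemma~\ref{lem:model}, Theorem~\ref{th:ao} applies on $O$ to the pair $(H_\omega,\Lambda_\omega)$, and on $V$ to the pair $(A_{\omega,t},B_{\omega,t})$. With Lemma~\ref{lem:modelbound}, \eqref{eq:AM} and \eqref{eq:cover}, it yields
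\[
\|H_O\|_w\lesssim\sqrt{\log N}+\sup_{\sigma,\ell}\|H_{O\cap V_{\sigma,\ell}}\|_w,\qquad
\|\M_V\|_w\lesssim1+\sup_{\sigma,\ell}\|\M_{V_{\sigma,\ell}}\|_w .
\]
The sectors $V_{\sigma,\ell}$ have lower order, and their axes lie in $\Omega$. This closes the induction.\qed

\subsection{Proof of Theorem~\ref{th:main}}
Taking $w=1$ in Corollary~\ref{cor:weighted} proves the theorem for $p=2$, and shows that $\M_\Omega$ is bounded on $L^2$.

Suppose that $\M_\Omega$ is bounded on $L^s$ for some $1<s<\infty$. The corollary and Lemma~\ref{lem:extrap}, with $T=\M_\Omega$, show that it is then bounded on $L^p$ for $1/p=(1+1/s)/2$. Starting from $s=2$, we reach every exponent with $1/s=1-2^{-m}$, $m\geq1$. Marcinkiewicz interpolation with the trivial $L^\infty$ bound shows that $\M_\Omega$ is bounded on $L^s$ for all $1<s<\infty$, with norm controlled in terms of $n,\lambda,L,s$.

Finally, for $p\ne2$, apply Lemma~\ref{lem:extrap} with $T=H_O$ and $s=|1-2/p|^{-1}$. The corollary allows $\kappa\lesssim\sqrt{\log N}$, and the theorem follows by density.\qed

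\medskip
The same proof covers a finite union $\Omega$ of finite order lacunary sets whose axes lie in $\Omega$, with a constant depending also on the number of sets. One only has to add up the bounds of the corollary over the pieces.

\begin{remark}\label{rem:axes}
For $p\ge2$ the assumption that $\Omega$ contains its axes can be dropped. Apply Lemma~\ref{lem:extrap} to the finite set of directions $\mathcal B$. It turns Lemma~\ref{lem:modelbound} and \eqref{eq:wedge} into unweighted $L^p$ bounds for $\max_{\omega\in O}|\Lambda_\omega f|$ and for $(\sum_{\bm\ell}|K_{U,\bm\ell}f|^2)^{1/2}$. As $p\ge2$, the latter implies $\sum_{\bm\ell}\|K_{U,\bm\ell}f\|_p^p\lesssim\|f\|_p^p$. Using $p$-th powers in \eqref{eq:supsum}, as in \cite{PR}, gives Theorem~\ref{th:ao} in unweighted $L^p$, and the induction for $H_O$ runs as before. For $p<2$ our argument uses the assumption, as does that of \cite{DPP3}.
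\end{remark}

\end{document}
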